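\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{corollary}{\sc Corollary}[section]
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{remark}{\sc Remark}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\of{\Omega^f}
\def\os{\Omega^e}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\F{\mathbb F}
\def\B{\mathbb B}
\def\M{\mathbb M}
\def\D{\mathbb D}
\def\X{\mathbb X}
\def\Y{\mathbb Y}
\def\TT{\mathsf T}
\def\p{\partial}
\def\dv{\operatorname{div}}
\def\curl{\operatorname{curl}}
\def\Def{\operatorname{Def}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Sharp regularity for a quasilinear solid in a viscous fluid]
{Sharp regularity for the motion of a quasilinear elastic solid in a viscous incompressible fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

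\begin{abstract}
A hyperelastic body immersed in a viscous incompressible fluid is governed by a quasilinear hyperbolic system, coupled to the Navier-Stokes equations across a moving interface. We prove existence, uniqueness and continuous dependence, locally in time and with no loss of regularity, when the deformation of the body is in $H^s$, $s>7/2$, and the fluid has regularity $r=2s-5/2$ in the parabolic scale. Apart from a discrete set of exponents, this is the classical range of $s$ for elastodynamics in the whole space. For an initially undeformed body, the hypothesis $H^6$ made by Coutand and Shkoller on the fluid velocity is thereby lowered to $H^{9/2+\varepsilon}$. We then prove that $2s-5/2$ is optimal for every $s>7/2$: for any smaller $r$, a compatible fluid velocity in $H^r$ can drive a body at rest out of $H^s$ instantaneously.
\end{abstract}

\maketitle

\section{Introduction}

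We determine how much regularity a viscous incompressible fluid must have for the motion of a nonlinear elastic body inside it to be well-posed in a prescribed Sobolev space. The body is made of any strongly elliptic hyperelastic material, for instance a St.~Venant-Kirchhoff material near its natural state. It carries no damping or other regularization.

The first existence theorems in which the solid obeys a second-order hyperbolic system are those of Coutand and Shkoller, for linear elasticity in \cite{CS1} and for quasilinear elasticity in \cite{CS2}. In the linear case their hypotheses have since been much weakened. Kukavica and Tuffaha \cite{KT} made use of the hidden trace regularity of Lasiecka, Lions and Triggiani \cite{LLT}. Raymond and Vanninathan \cite{RV} and Kukavica, Li and Tuffaha \cite{KLT} reached fluid velocities in $H^{3/2+\varepsilon}$ for a flat interface. Boulakia, Guerrero and Takahashi \cite{BGT} treated velocities in $H^2$ in general smooth domains.

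In the quasilinear case, the theorem of \cite{CS2} has to our knowledge remained the best available. It requires domains of class $H^4$, a solid which is undeformed at $t=0$, and an initial velocity which is $H^6$ in the fluid and $H^3$ in the solid. The fluid velocity is obtained in $L^2(0,T;H^4)$, so the hypotheses are not recovered at later times, and dependence on the data is not considered. The same exponents appear in the work of Abbas and Mourad \cite{AM} on a related model; compressible fluids are studied in \cite{BG}. On the other hand, Hughes, Kato and Marsden \cite{HKM} showed that elastodynamics in $\R^3$ is well-posed in $H^s\times H^{s-1}$ for every $s>7/2$. One may therefore ask whether the coupled problem is well-posed in this range, and whether the fluid really has to be so much smoother than the solid.

We answer both questions. Say that the fluid has regularity $r$ if the $j$-th time derivative of its velocity lies initially in $H^{r-2j}$, with the understanding that more than $H^{s-j}$ is never required. Theorem \ref{main} gives well-posedness in the sense of Hadamard for $s>7/2$ and
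\begin{equation}\label{threshold}
r\ge 2s-\tfrac52 ,
\end{equation}
on a set of data which is invariant under the flow. A discrete set of exponents, at which the compatibility conditions change their form, is left aside. The solid may be inhomogeneous and initially stressed. In the setting of \cite{CS2}, the exponents $4$, $6$ and $3$ become $\frac72+\varepsilon$, $\frac92+\varepsilon$ and $\frac52+\varepsilon$, and one compatibility condition disappears (Corollary \ref{cor}). Theorem \ref{sharp} shows that \eqref{threshold} cannot be weakened, whatever the geometry. In particular, the problem is ill-posed if the fluid velocity is only assumed to be in $H^{s}$.

The reason for \eqref{threshold} is that the trace on the interface of a fluid velocity of regularity $r$ has $\frac r2+\frac14$ time derivatives, while an $H^s$ wave needs a boundary velocity with $s-1$ time derivatives. For the linear wave equation, the exponent $\frac r2+\frac54$ already appears as the regularity of the displacement in \cite{KLT}. We are not aware of an earlier proof of its necessity.

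The proof in \cite{CS2} adds an artificial viscosity to the solid. We instead alternate between a traction problem in the fluid and a Dirichlet problem in the solid, as is done for linear solids in \cite{RV,BGT,KLT}. The main difficulty is that the trace estimate of \cite{LLT} is now needed at the fractional order $s$, for coefficients which are only in $H^{s-1}$ and under nonlinear compatibility conditions. We apply it to a single time derivative of the deformation, whose regularity is between $H^1$ and $H^2$; Lipschitz coefficients suffice at that level. The other derivatives are recovered by ellipticity, following Dafermos and Hrusa \cite{DH}. The second difficulty is that the interface is too rough for the fluid to be in $H^r$. We use a space which scales parabolically for the highest time derivatives and has only $s$ space derivatives. For the negative result, we read the multiplier identity behind the trace estimate in the opposite direction, and then test the fluid equations against a boundary layer.

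We make no claim for $s\le 7/2$, for classes of solutions outside the Sobolev scale, or for the incompressible solids which are also considered in \cite{CS2}.

The problem and the results are stated in Sections \ref{s2}--\ref{s4}, and Section \ref{s5} collects the tools. The two linear problems are solved in Sections \ref{s6} and \ref{s7}. In Section \ref{s8} the data are extended in time, so that all remaining unknowns vanish for $t<0$. The nonlinear estimates of Section \ref{s9} give existence in Section \ref{s10}, and uniqueness and continuous dependence in Section \ref{s11}. Section \ref{s12} is devoted to optimality.

\section{Lagrangian formulation of the problem}\label{s2}

Let $\Omega\subset\R^3$ be bounded, connected, open and smooth. The reference domain $\os$ of the elastic body is a nonempty smooth open set, possibly disconnected, with $\overline{\os}\subset\Omega$. We set $\of=\Omega\setminus\overline{\os}$ and $\Gamma=\p\os$, and $N$ is the unit normal to $\Gamma$ pointing into the solid. Superscripts $f$ and $e$ denote restrictions to the two phases. The unknowns are the position $\eta$, the velocity $v$, and the fluid pressure $q$.

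The material is described by a field of parameters $G\in H^{s-1}(\os;\R^n)$, a smooth density $\rho(G)>0$, and a smooth stored energy $W(G,F)$. The energy is defined on an open set $\mathcal U\subset\R^n\times\R^{3\times3}$, on which we assume strong ellipticity:
$$\p_F^2W(G,F)[\zeta\otimes\xi,\zeta\otimes\xi]>0\qquad(\zeta,\xi\ne0).$$
The stress is $S=\p_FW$. With $Y=(G,\nabla\eta)$ we can write
$$\rho^{-1}\dv S(Y)=A(Y)\nabla^2\eta+B(Y)\nabla G,\qquad A\nabla^2=A^{ij}\p_i\p_j ,$$
where the matrices $A^{ij}=A^{ji}$ are symmetric and $A^{ij}\xi_i\xi_j$ is positive definite for $\xi\ne0$.

In the fluid, which has unit density and viscosity $\nu>0$, we set $F=\nabla\eta^f$, $a=(\operatorname{Cof}F)^T$, $F_0=F(0)$, $J_0=\det F_0$, and
$$\TT(F,\nabla v)=\nu J_0^{-1}\bigl(\nabla v\,a+(\nabla v\,a)^T\bigr)a^T .$$
The Piola stress of the fluid is $\TT-qa^T$. We multiply the momentum equation and the balance of tractions by $J_0^{-1}F^T$, so that the pressure has no coefficient. Given body forces $f$ and $f^e$, the problem is
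\begin{subequations}\label{sys}
\begin{alignat}{2}
\eta_t&=v&\quad&\text{in }(0,T)\times\Omega,\\
F^T\bigl(v_t-J_0^{-1}\dv\TT(F,\nabla v)-f\circ\eta\bigr)+\nabla q&=0&&\text{in }(0,T)\times\of,\label{mom}\\
\dv(av)&=0&&\text{in }(0,T)\times\of,\label{div}\\
\eta_{tt}-\rho^{-1}\dv S(G,\nabla\eta)&=f^e&&\text{in }(0,T)\times\os,\label{sol}\\
J_0^{-1}F^T\bigl(\TT(F,\nabla v)N-h\bigr)-qN&=0&&\text{on }(0,T)\times\Gamma,\label{trac}\\
v^f=v^e\ \text{ on }\Gamma,\qquad v&=0&&\text{on }\p\Omega,\\
(\eta,v)&=(\eta_0,u_0)&&\text{at }t=0,
\end{alignat}
\end{subequations}
where $h=S(G,\nabla\eta^e)N$. By the Piola identity, $\dv(av)=a^j_i\p_jv^i=\p_t\det F$, so that $\det F=J_0$ for a solution. The coefficients of the fluid equations are polynomials in $F$ and $J_0^{-1}$; we write $b(F)$ for any such polynomial.

\begin{remark}\label{rough}
The physical domains need not be smooth. Suppose that they are of class $H^s$, that is, images of $\Omega$ and $\os$ by an $H^s$ diffeomorphism $\Psi$. A homogeneous body with reference domain $\Psi(\os)$, unit density and energy $W_0$ corresponds to $\eta_0=\Psi$, $G=\nabla\Psi$, $\rho=\det G$ and $W=\det G\ W_0(FG^{-1})$. Also, nothing below changes if the viscous stress $\nu\Def u=\nu(\nabla u+\nabla u^T)$ is replaced by $\nu\nabla u$, as it is in \cite{CS2}.
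\end{remark}

\section{Notation and conventions}\label{s3}

We write $\|\cdot\|_\mu$ for the $H^\mu$ norm on either phase and $|\cdot|_\mu$ for that of $H^\mu(\Gamma)$. Given a time interval $I$, we write $H^aH^b=H^a(I;H^b)$ and $\Sigma=I\times\Gamma$, and $Q$ is the product of $I$ with the phase under consideration. We let $H^1_\Gamma=\{\psi\in H^1(\of):\psi|_\Gamma=0\}$, and $\|\cdot\|_{-1}$ is the norm of its dual. The function $\chi\in C_c^\infty(\R)$ equals $1$ on $[-1,1]$.

Throughout, $s>7/2$ and
$$s=k+1+\alpha\quad(k\in\N,\ k\ge2,\ 0\le\alpha<1),\qquad \sigma=\frac{r-1}2,\qquad n_j=\min(s-j,r-2j).$$
The pair $(s,r)$ is called \emph{regular} if $s\notin\N+\frac12$ and $r\notin2\N+\{0,\frac12,\frac32\}$. The spaces for the fluid velocity, pressure, force and traction are
\begin{align*}
\E&=\{v\in L^2H^s\cap H^\sigma H^2\cap H^{\sigma+1}L^2:\ v|_{\p\Omega}=0\},\\
\PP&=L^2H^{s-1}\cap H^\sigma H^1,\qquad \F=L^2H^{s-2}\cap H^\sigma L^2,\\
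\B&=L^2H^{s-3/2}(\Gamma)\cap H^\sigma H^{1/2}(\Gamma)\cap H^{\sigma+1/4}L^2(\Gamma).
\end{align*}
A subscript $0$, as in $\E_0$, denotes the same space with $(s,\sigma)$ replaced by $(2,0)$. With $I=(0,T)$, the solution space is
$$Z_T=\Bigl\{(\eta,q):\ \eta^e\in H^s(Q)\cap\bigcap_{j\le s}C^j([0,T];H^{s-j}),\ \ \eta^f_t\in\E,\ \ q\in\PP\Bigr\}.$$
It is part of the notion of solution that $\eta(t)$ is bi-Lipschitz and that $(G,\nabla\eta(t))$ maps $\overline{\os}$ into $\mathcal U$.

In the proofs, unless otherwise stated, $I=(-T_0,T)$ with $0<T\le T_0\le1$, where $T_0$ is fixed in Section \ref{s8}. A function is \emph{causal} if it vanishes for $t<0$, and $H^\mu_+$ is the space of causal $H^\mu$ functions. We set $\varphi_+=1_{t>0}\varphi$, and call $\varphi$ \emph{flat} in a space if $\varphi_+$ belongs to that space. Constants $C$ may depend on $T_0$ but never on $T$. The letter $\delta$ stands for a positive exponent depending only on $s$ and $r$.

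\section{The main theorems}\label{s4}

\begin{definition}\label{compat}
Let $s\le r\le 2s-\frac94$. Let $\eta_0$ be an orientation-preserving bi-Lipschitz map on $\overline\Omega$, of class $H^s$ in each phase, such that $(G,\nabla\eta_0)$ maps $\overline{\os}$ into a compact subset of $\mathcal U$. The data $(\eta_0,u_0)$ are \emph{$(s,r)$-compatible} if there are functions
\begin{equation}\label{jets}
\begin{gathered}
\eta_j\in H^{s-j}(\os)\ \ (1\le j\le s),\\
v_j\in H^{n_j}(\of)\ \ (0\le j<\tfrac r2),\qquad q_j\in H^{n_j-1}(\of)\ \ (0\le j<\tfrac r2-1),
\end{gathered}
\end{equation}
with $\eta_1=u_0^e$ and $v_0=u_0^f$, which have the following property. When they are substituted for $\p_t^j\eta^e(0)$, $\p_t^jv^f(0)$ and $\p_t^jq(0)$, the $j$-th time derivative of each of these relations holds at $t=0$:
\begin{itemize}
\item[(a)] \eqref{sol}, for $j\le s-2$;
\item[(b)] \eqref{mom} and \eqref{trac}, for $j<\frac r2-1$, and the tangential part of \eqref{trac}, for $j<\frac r2-\frac34$;
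\item[(c)] $\int_{\of}av\cdot\nabla\psi=0$ for all $\psi\in H^1_\Gamma$, for $j<\frac r2$;
\item[(d)] $v=0$ on $\p\Omega$, for $j<\frac r2-\frac14$, and $v^f=v^e$ on $\Gamma$, for $j<\min(s-\frac32,\frac r2-\frac14)$.
\end{itemize}
\end{definition}

The \emph{size} of the data consists of the norms in \eqref{jets}, the $H^s$ norms and bi-Lipschitz constant of $\eta_0$, and the compact subset of $\mathcal U$. Data are said to converge if $\eta_0$ and the functions \eqref{jets} converge in these norms.

\begin{theorem}\label{main}
Let $(s,r)$ be regular, with
$$s>\tfrac72,\qquad 2s-\tfrac52\le r\le2s-\tfrac94 .$$
Let $f\in H^{(r+1)/2}(\R\times\R^3)$ and $f^e\in H^{s-1}(\R\times\os)$, and let $(\eta_0,u_0)$ be $(s,r)$-compatible.
\begin{itemize}
\item[(i)] There is $T>0$, depending on the data only through their size and the norms of the forces, such that \eqref{sys} has a unique solution in $Z_T$.
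\item[(ii)] This solution satisfies $\eta^f\in C([0,T];H^s)$ and
$$\p_t^jv^f\in C([0,T];H^{n_j})\ \ (j<\tfrac r2),\qquad \p_t^jq\in C([0,T];H^{n_j-1})\ \ (j<\tfrac r2-1).$$
The state $(\eta(t),v(t))$ is $(s,r)$-compatible at every time. Hence the solution can be continued as long as the size of this state stays under control.
\item[(iii)] If compatible data converge, then the solutions converge, on a common interval, in $Z_T$ and in the norms of {\rm(ii)}.
\end{itemize}
\end{theorem}

The upper bound on $r$ is not a restriction on the data, since one may always decrease $r$.

\begin{remark}
The endpoint $r=2s-\frac52$ is regular unless $s\in\N+\{0,\frac14,\frac12\}$. For $s=4$, the class of the solid in \cite{CS2}, one can take any $r\in(\frac{11}2,\frac{23}4]$. In the proof of existence and uniqueness, regularity of the pair is used only in Lemma \ref{lift}. For the other pairs, existence and uniqueness hold whenever the conclusion of that lemma does.
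\end{remark}

In the situation of \cite{CS2}, the regularity in \eqref{jets} follows from that of $u_0$.

\begin{corollary}\label{cor}
Let $0<\varepsilon\le\frac12$. Suppose that the container and the solid are of class $H^{7/2+\varepsilon}$, and that the solid is homogeneous, and undeformed and free of stress at $t=0$. Let both phases be subject to a force $f\in H^3(\R\times\R^3)$ with $f(0)\in H^3$, and let
$$u_0^f\in H^{9/2+\varepsilon},\qquad\dv u_0^f=0,\qquad u_0^e\in H^{5/2+\varepsilon}.$$
Assume that, at $t=0$ and with time derivatives computed from the equations, $v$, $v_t$ and $v_{tt}$ are continuous across the interface and vanish on the wall, and the tangential traction and its first time derivative are continuous. Then Theorem \ref{main} applies with $s=\frac72+\frac\varepsilon2$ and $r=\frac92+\varepsilon$.
\end{corollary}

The condition imposed in \cite{CS2} on the second time derivative of the traction is thus not needed. Our second theorem is the converse to Theorem \ref{main}.

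\begin{theorem}\label{sharp}
Let $s>\frac72$ and $r<2s-\frac52$. Suppose that $G$ is constant, $S(G,\mathrm I)=0$, $\eta_0=\mathrm{Id}$ and $f^e=0$. There exist a force $f\in C_c^\infty(\R\times\R^3)$, a regular pair $(s',r')$ with $\frac72<s'<s$ and $r<r'=2s'-\frac52$, and a velocity with
$$u_0^f\in H^{r'}(\of),\qquad u_0^e=0,$$
such that the data are both $(s,r')$-compatible and $(s',r')$-compatible, and the solution given by Theorem \ref{main} for $(s',r')$ satisfies
$$(\eta^e,v^e)\notin L^\infty(0,T;H^s\times H^{s-1})\qquad\text{for every }T>0 .$$
\end{theorem}

\section{Preliminary results}\label{s5}

From here to Section \ref{s11}, $(s,r)$ is as in Theorem \ref{main}, so that $s-\frac74\le\sigma\le s-\frac{13}8$.

\subsection{Products}
In three dimensions,
\begin{equation}\label{prod}
H^a\cdot H^b\subset H^c\qquad\text{if }0\le c\le\min(a,b)\text{ and }a+b-c>\tfrac32 .
\end{equation}
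Thus, for $\mu>\frac32$ and $l\le\mu$, the property that $\p_t^j\varphi(t)\in H^{\mu-j}$ for all $j\le l$ is preserved by products and by smooth functions. On $Q$ or on $I$, for $\mu\ge0$ and smooth $\Phi$, we have the Moser inequalities $\|\Phi(\varphi)\|_{H^\mu}\le C(\|\varphi\|_{L^\infty})(1+\|\varphi\|_{H^\mu})$ and
\begin{equation}\label{moser}
\|\p^i\varphi\,\p^j\psi\|_{H^\mu}\le C\bigl(\|\varphi\|_{L^\infty}\|\psi\|_{H^{\mu+i+j}}+\|\psi\|_{L^\infty}\|\varphi\|_{H^{\mu+i+j}}\bigr),
\end{equation}
where $\p^i$ is any derivative of order $i$; see \cite[Chapter 2]{BCD}. The same paraproduct decomposition, in $t$ alone, gives for $\mu>0$
\begin{equation}\label{tprod}
\|bg\|_{H^\mu V}\le C\bigl(\|b\|_{L^\infty X}\|g\|_{H^\mu V}+\|b\|_{H^\mu X'}\|g\|_{L^\infty V'}\bigr),
\end{equation}
whenever $X,X',V,V'$ are Sobolev spaces with $X\cdot V\subset V$ and $X'\cdot V'\subset V$.

If $\Phi\in H^s(Q;\R^4)$ is bi-Lipschitz, then $g\mapsto g\circ\Phi$ is bounded from $H^\mu(\R^4)$ to $H^\mu(Q)$ for $0\le\mu\le s$. This follows by interpolation for $\mu\le1$, and then by induction from the chain rule, since $s-1>2$.

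\subsection{Flat functions and embeddings}
We use the following facts from \cite[Chapter 1]{LM}, for functions of $t$ with values in a Hilbert space. The spaces $H^\mu_+$ form an interpolation scale. If $\mu\notin\N+\frac12$, then $\varphi\in H^\mu$ is flat if and only if $\p_t^j\varphi(0)=0$ for $j<\mu-\frac12$, and in this case $\|\varphi_+\|_{H^\mu}\le C\|\varphi\|_{H^\mu}$. For causal $\varphi$, Hardy's inequality and interpolation give
\begin{equation}\label{hardy}
\|t^{-\mu}\varphi\|_{L^2}\le C\|\varphi\|_{H^\mu},\qquad \|\varphi\|_{H^a(I)}\le CT^{\mu-a}\|\varphi\|_{H^\mu(I)}\quad(0\le a\le\mu).
\end{equation}
Functions on $I$ can be extended past $t=T$ by reflection, with bounds independent of $T$.

By interpolation and the trace theorem, each $v\in\E$ satisfies
\begin{equation}\label{emb}
\begin{gathered}
v_t\in\F,\qquad\nabla v\in\PP\cap H^{\sigma+1/2}L^2,\qquad\nabla v|_\Sigma\in\B,\\
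v|_\Sigma\in L^2H^{s-1/2}(\Gamma)\cap H^{\sigma+3/4}L^2(\Gamma)\subset H^{s-1}(\Sigma).
\end{gathered}
\end{equation}
The last inclusion is exactly \eqref{threshold}. Moreover,
\begin{equation}\label{emb2}
\F\subset H^{s-3}H^1,\qquad\PP\subset H^{s-3}H^2,\qquad\B\subset H^{s-3/2}(\Sigma)\subset H^{s-3}H^{3/2}(\Gamma),
\end{equation}
and $s-3>\frac12$. Finally, $\frac{(s-1)(s-2)}{s-3/2}=s-\frac32-\frac1{4s-6}>\sigma$. We can therefore fix $m<m'<s-1$ so close to $s-1$ that
\begin{equation}\label{emb3}
L^2H^{s-3/2}(\Gamma)\cap H^mL^2(\Gamma)\subset\B .
\end{equation}

\begin{lemma}\label{mult}
On $I\times\of$, let
$$\M=H^{3/4}H^{s-1}\cap H^{\sigma+1/4}H^1\cap H^{\sigma+1}L^2,\qquad\D=H^{3/4}H^2\cap H^{\sigma+1}L^2\supset\E .$$
Let $\X$ be one of $\F,\PP,\B,\D$.
\begin{itemize}
\item[(i)] $\M$ is an algebra, and $\|bg\|_\X\le C\|b\|_\M\|g\|_\X$.
\item[(ii)] If $b(0)=0$ and $g$ is causal, then $\|bg\|_\X\le CT^\delta\|b\|_\M\|g\|_\X$.
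\item[(iii)] $\|\int_0^t(w,\nabla w)\|_\M\le C\|w\|_\E$, with an additional factor $T^{1/4}$ if $w$ is causal.
\end{itemize}
\end{lemma}

\begin{proof}
Use \eqref{tprod} with $X=H^{s-1}$. The choice $X'=V$, $V'=X$ shows that $\M$ is an algebra. For $\X=\F,\PP,\B$ take $X'=H^1$ and $V'=H^1,H^2,H^{3/2}(\Gamma)$ respectively. For $\X=\D$ take $X'=V$ and $V'=H^2$. This gives
$$\|bg\|_\X\le C\bigl(\|b\|_{L^\infty H^{s-1}}\|g\|_\X+\|b\|_\M\|g\|_{L^\infty V'}\bigr).$$
In each case $\X\subset C^\delta(\bar I;V')$, by \eqref{emb2}, and (i) follows. In (ii) we may replace $b$ by $\chi(t/\epsilon)b$ for any $\epsilon\in[T,1]$. As $\M\subset C^{1/4}H^{s-1}$, the right-hand side is then at most $C(\epsilon^{1/4}+\epsilon^{-\sigma-2}T^\delta)\|b\|_\M\|g\|_\X$. We take for $\epsilon$ a small power of $T$. In (iii), the integral belongs to $H^1H^{s-1}\cap H^{\sigma+1}H^1\cap H^{\sigma+3/2}L^2$, and we apply \eqref{hardy}.
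\end{proof}

\subsection{Elliptic estimates}
For a bi-Lipschitz $\eta\in H^s(\of)$ with $F=\nabla\eta$ and $\det F=J_0$, let
$$\mathcal L_F(w,\pi)=\bigl(-J_0^{-1}F^T\dv\TT(F,\nabla w)+\nabla\pi,\ \ \dv(aw),\ \ J_0^{-1}F^T\TT(F,\nabla w)N-\pi N\bigr).$$
This is the pull-back of the Stokes operator on $\eta(\of)$, with the traction on the interface as third component.

\begin{lemma}\label{ell}
Let $2\le n\le s$.
\begin{itemize}
\item[(i)] If $A\in H^{s-2}(\os)$ is uniformly strongly elliptic and $\varphi\in H^n(\os)$, then
$$\|\varphi\|_n\le C\bigl(\|A\nabla^2\varphi\|_{n-2}+|\varphi|_{n-1/2}+\|\varphi\|_0\bigr).$$
For $n=2$ this also holds for Lipschitz $A$.
\item[(ii)] If $(w,\pi)\in H^1\times L^2$ is a weak solution of $\mathcal L_F(w,\pi)=(g_1,g_2,g_3)$ with $w|_{\p\Omega}=0$, then
$$\|w\|_n+\|\pi\|_{n-1}\le C\bigl(\|g_1\|_{n-2}+\|g_2\|_{n-1}+|g_3|_{n-3/2}+\|w\|_1+\|\pi\|_0\bigr).$$
\end{itemize}
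The constants depend only on the stated bounds for $A$ and $\eta$.
\end{lemma}

\begin{proof}
For constant coefficients in a half-space, and for $n=2$, these are the classical estimates \cite{ADN} for the Dirichlet problem and for the Stokes system. If $b\in H^\mu$ with $\mu>\frac32$, then $b(x_0+\epsilon\,\cdot)-b(x_0)$ is $O(\epsilon^\delta\|b\|_\mu)$ in $H^\mu$ of the unit ball. By \eqref{prod}, after localization at a small scale $\epsilon$, each operator is a small perturbation of a constant-coefficient one in all the norms concerned. Commutators with the cut-off functions are of lower order. They are handled by induction on $n$, in steps of length at most one.
\end{proof}

\section{The linear problem in the solid}\label{s6}

Let $E$ be an extension operator from either phase to $\R^3$, bounded in all Sobolev spaces, and let $\Lambda=(1-\Delta)^{1/2}$. For $p=1,2$ we set
$$R^p_j\varphi=\frac{t^j}{j!}\chi(t\Lambda^p)E\varphi .$$
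At $t=0$, the $j$-th time derivative of this function is $E\varphi$ and all the others vanish. By Plancherel's theorem,
\begin{equation}\label{R}
\|R^p_j\varphi\|_{H^a(\R;H^b)}\le C\|E\varphi\|_{H^{b+p(a-j-1/2)}}\qquad(a\ge0).
\end{equation}
Also, $\p_t^iR^1_j$ maps $H^\mu$ into $C(\R;H^{\mu+j-i})$.

In this section $I=(0,1)$. The coefficients $A^{ij}=A^{ji}=(A^{ij})^T$ are Lipschitz on $\overline Q$ and uniformly strongly elliptic, and $P=\p_t^2-A\nabla^2$. We consider
\begin{equation}\label{wave}
Pz=K\ \text{ in }Q,\qquad z=z_*+\gamma\ \text{ on }\Sigma,\qquad(z,z_t)(0)=(z_0,z_1),
\end{equation}
where $z_*=R^1_0z_0+R^1_1z_1$, and where the data $\mathbf d=(z_0,z_1,K,\gamma)$ lie in
$$\mathcal D^\theta=H^{1+\theta}\times H^\theta\times H^\theta(Q)\times H_+^{1+\theta}((-\infty,1)\times\Gamma).$$
With the boundary value written in this way, there is no compatibility condition, and the spaces $\mathcal D^\theta$ interpolate. The next lemma is a version of the estimates of \cite{LLT} for systems with Lipschitz coefficients. Interpolation is used for a similar purpose in \cite{Au}.

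\begin{lemma}\label{hyp}
Let $0\le\theta<1$ and $\mathbf d\in\mathcal D^\theta$. Problem \eqref{wave} has a solution, which is unique in $L^\infty H^1\cap W^{1,\infty}L^2$ on each interval $(0,T)$. For $0<T\le1$,
\begin{multline}\label{hypest}
\|(z,z_t)\|_{C([0,1];H^{1+\theta}\times H^\theta)}+\|\nabla z\|_{H^\theta(\Sigma)}\\
+T^{-1/2}\|(z-z_*)_+\|_{H^{1+\theta}((-\infty,T)\times\os)}\le C\|\mathbf d\|_{\mathcal D^\theta},
\end{multline}
where $C$ depends only on the Lipschitz norm and ellipticity constant of $A$. If $A_n\to A$ uniformly, with these two quantities under control, then the solutions for fixed $\mathbf d$ converge in the norms of \eqref{hypest}.
\end{lemma}

\begin{proof}
Step 1. Let $z$ be smooth, and let $e(t)=\|z(t)\|_1^2+\|z_t(t)\|_0^2$. Multiply $Pz$ by $X\cdot\nabla z$, where $X$ is a smooth vector field equal to $-N$ on $\Gamma$, and integrate by parts. By the symmetry of $A$, the integrand on $\Gamma$ is
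$$-\tfrac12\bigl(|z_t|^2+N_iN_jA^{ij}\p_Nz\cdot\p_Nz-A^{ij}\p^\Gamma_iz\cdot\p_j^\Gamma z\bigr),$$
where $\p^\Gamma$ is the tangential gradient. The other terms are quadratic in the first derivatives of $z$, with bounded coefficients. Hence
\begin{equation}\label{rellich}
\int_0^t\bigl(|z_t|_0^2+|\p_Nz|_0^2\bigr)\le C\sup_{[0,t]}e+C\int_0^t\bigl(\|Pz\|_0^2+|\p^\Gamma z|_0^2\bigr).
\end{equation}
By density, this holds for all $z\in H^2((0,t)\times\os)$.

Next, multiply $Pz$ by $z_t$. G\aa rding's inequality, applied to $z$ minus an extension of its trace, gives
$$\int_{\os}A^{ij}\p_iz\cdot\p_jz\ge c\|z\|_1^2-C\|z\|_0^2-C|z|_{1/2}^2,$$
and $\sup_t|z|_{1/2}\le C\|z\|_{H^1(\Sigma)}$. The flux through $\Gamma$ is at most $\epsilon\int_0^t|\nabla z|_0^2+C_\epsilon\|z\|^2_{H^1(\Sigma)}$. With \eqref{rellich} and Gronwall's inequality we obtain
\begin{equation}\label{level0}
\sup_{[0,t]}e+\int_0^t|\nabla z|_0^2\le C\Bigl(e(0)+\|z\|_{H^1(\Sigma)}^2+\int_0^t\|Pz\|_0^2\Bigr).
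\end{equation}
By \eqref{R}, $z_*\in H^{3/2+\theta}(\R^4)$, so its trace is in $H^{1+\theta}(\Sigma)$. Thus \eqref{level0} gives \eqref{hypest} for $\theta=0$. The factor $T^{1/2}$ comes from integrating a uniform bound over $(0,T)$.

Step 2. Apply \eqref{level0} to $z_t$, for which $Pz_t=K_t+A_t\nabla^2z$. By Lemma \ref{ell},
$$\|z\|_2\le C\bigl(\|z_{tt}\|_0+\|K\|_0+|z|_{3/2}+\|z\|_0\bigr).$$
Gronwall's inequality then bounds all second derivatives of $z$ in $L^\infty L^2$, and $\nabla z_t$ in $L^2(\Sigma)$, by $C\|\mathbf d\|_{\mathcal D^1}$. If $X$ is a smooth vector field tangent to $\Gamma$, then $P(X\cdot\nabla z)$ is now bounded in $L^2(Q)$, so \eqref{level0} bounds $\nabla(X\cdot\nabla z)$ in $L^2(\Sigma)$. Since $z-z_*$ has zero Cauchy data, \eqref{hypest} follows for $\theta=1$.

Step 3. If the coefficients and data are smooth and compatible to all orders, \eqref{wave} has a smooth solution (see \cite{DH}). Given $\mathbf d\in\mathcal D^1$, approximate $A$ and $\mathbf d$ by smooth functions, with $\gamma$ vanishing near $t=0$. The compatibility conditions of orders $0$ and $1$ hold. The higher ones prescribe $\p_t^j\gamma(0)$ for $j\ge2$. They are met by adding to $\gamma$, for $t>0$, a Borel series
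\begin{equation}\label{borel}
\sum_{j\ge l}t^j\chi(t/\epsilon_j)c_j(x),\qquad c_j\in C^\infty(\Gamma),
\end{equation}
with $l=2$. Such a series can be made as small as we wish in $H^\mu(\Sigma)$ when $\mu<l+\frac12$. The approximate solutions are bounded by Step 2, and converge by \eqref{level0}. This gives a solution for $\mathbf d\in\mathcal D^1$, with the bounds of Step 2 at every time, and then for $\mathbf d\in\mathcal D^0$ by density. The trace of $\nabla z$ is also defined by density. We obtain \eqref{hypest} by interpolation, performed at fixed $t$ for the first term. Continuity in time follows from the density of $\mathcal D^1$ in $\mathcal D^\theta$.

Step 4. A solution with zero data satisfies $z_{tt}-\p_i(A^{ij}\p_jz)=-\p_iA^{ij}\p_jz\in L^2$. Weak solutions of this problem in divergence form are unique and satisfy the energy inequality \cite[Chapter 3, Section 8]{LM}. Hence $z=0$ by Gronwall's inequality. Finally, for $\mathbf d\in\mathcal D^1$ we have $P_n(z_n-z)=(A_n-A)\nabla^2z\to0$ in $L^2$. Thus $z_n-z$ tends to zero in the norms with $\theta=0$, and is bounded in those with $\theta=1$. The last assertion follows by interpolation and density.
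\end{proof}

\section{The linear problem in the fluid}\label{s7}

Let $L(w,\pi)=(F_0^Tw_t,0,0)+\mathcal L_{F_0}(w,\pi)$. We denote by $\Y$ the space of triples with
\begin{gather*}
g_1\in\F,\qquad g_2\in\PP\cap H^{\sigma+1}(H^1_\Gamma)',\\
g_3\in L^2H^{s-3/2}(\Gamma)\cap H^\sigma H^{1/2}(\Gamma),\qquad(g_3)_{\tan}\in H^{\sigma+1/4}L^2(\Gamma).
\end{gather*}

\begin{lemma}\label{stokes}
The operator $L$ is an isomorphism from the causal elements of $\E\times\PP$ onto those of $\Y$, and from the causal elements of $\E_0\times\PP_0$ onto those of $\Y_0$. The inverses are bounded independently of $T$.
\end{lemma}

\begin{proof}
Step 1. We first lift the divergence. Let $E'$ extend $\psi|_{\os}$ to $\Omega$, boundedly in $L^2$ and in $H^1$, with $E'1=1$. Given $g\in L^2(\of)$, define $\tilde g\in L^2(\Omega)$ by $\int_\Omega\tilde g\psi=\int_{\of}g(\psi-E'\psi)$. Then $\tilde g$ extends $g$, has mean zero, and satisfies $\|\tilde g\|_{H^1(\Omega)'}\le C\|g\|_{-1}$. On functions of mean zero, the Bogovskii operator $\mathcal B$ of $\Omega$ is a right inverse of the divergence, bounded from $L^2$ to $H^1_0$ and from $(H^1)'$ to $L^2$ \cite{GHH}. With $a_0=a(F_0)$, the field $w_g=a_0^{-1}\mathcal B\tilde g$ vanishes on $\p\Omega$, and
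$$\dv(a_0w_g)=g\ \text{ in }\of,\qquad\|w_g\|_1\le C\|g\|_0,\qquad\|w_g\|_0\le C\|g\|_{-1}.$$

Step 2. Replace $\p_t$ by $\lambda$, with $\operatorname{Re}\lambda\ge1$. The weak form of the resulting problem is $\dv(a_0w)=g_2$ together with
$$\int_{\of}\bigl(\lambda J_0w\cdot\bar\phi+\TT(F_0,\nabla w):\nabla\bar\phi-\pi\dv(a_0\bar\phi)\bigr)=\int_{\of}g_1\cdot a_0\bar\phi+\int_\Gamma g_3\cdot a_0\bar\phi$$
for all $\phi\in H^1$ vanishing on $\p\Omega$. By Korn's inequality, the form given by the first two terms is coercive in modulus for the norm $\|\phi\|_1+|\lambda|^{1/2}\|\phi\|_0$, and this norm controls $|\lambda|^{1/4}|\phi|_0$. We solve for $w-w_{g_2}$ in the kernel of $\dv(a_0\,\cdot)$ by the Lax-Milgram lemma, and recover $\pi\in L^2$ by Step 1. We find
$$|\lambda|\|w\|_0+|\lambda|^{1/2}\|w\|_1\le C\bigl(\|g_1\|_0+|\lambda|^{1/2}\|g_2\|_0+|\lambda|\|g_2\|_{-1}+|\lambda|^{1/4}|g_3|_0\bigr),$$
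and the same bound for $\|\pi\|_0$. Now $\|g_2\|_0^2\le C\|g_2\|_1\|g_2\|_{-1}$. The normal part of $g_3$ can be removed by adding an $H^1$ extension of $g_3\cdot N$ to $\pi$. Lemma \ref{ell} with $n=2$ therefore gives
\begin{multline}\label{res}
|\lambda|\|w\|_0+\|w\|_2+\|\pi\|_1\\
\le C\bigl(\|g_1\|_0+\|g_2\|_1+|\lambda|\|g_2\|_{-1}+|g_3|_{1/2}+|\lambda|^{1/4}|(g_3)_{\tan}|_0\bigr).
\end{multline}
The same lemma with $n=s$, and $|\lambda|\|w\|_{s-2}\le\epsilon\|w\|_s+C_\epsilon|\lambda|^{s/2}\|w\|_0$, give
\begin{equation}\label{res2}
\|w\|_s+\|\pi\|_{s-1}\le C\bigl(\|g_1\|_{s-2}+\|g_2\|_{s-1}+|g_3|_{s-3/2}+|\lambda|^{s/2}\|w\|_0+\|\pi\|_0\bigr).
\end{equation}

Step 3. Extend causal data past $t=T$, with compact support, and take the Laplace transform. The solution of Step 2 is holomorphic in $\lambda$. Multiply \eqref{res} by $|\lambda|^\sigma$, and use \eqref{res2} and $\frac s2\le\sigma+1$. The Paley-Wiener theorem gives a causal solution in $\E\times\PP$ with the required bound. For $\E_0\times\PP_0$ we use \eqref{res} alone. Uniqueness follows from the energy identity.
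\end{proof}

\section{Extension in time of the initial data}\label{s8}

Let $\mathcal N(v,q,h)$ be the triple of left-hand sides of \eqref{mom}, \eqref{div} and \eqref{trac}, computed with $\eta^f=\eta_0+\int_0^tv$. If $\eta^f(t)$ is uniformly bi-Lipschitz, then $(t,\eta^f)\in H^s(Q)$ is bi-Lipschitz, so $f\circ\eta$ and $(\nabla f)\circ\eta$ lie in $H^\sigma(Q)\subset\F$. By \eqref{emb} and Lemma \ref{mult}, we then have $\mathcal N(v,q,h)\in\Y$ for $(v,q,h)\in\E\times\PP\times\B$. Here the second component is estimated in $\PP$ in the form $a^j_i\p_jv^i$, and in $H^{\sigma+1}(H^1_\Gamma)'$ by $\|av\|_\D$.

\begin{lemma}\label{lift}
For compatible data there exist $T_0>0$ and functions
$$\eta_*\in H^{s+1/2}(\R^4)\cap\bigcap_{j\le s}C^j(\R;H^{s-j}),\qquad v_*\in\E,\qquad q_*\in\PP,$$
whose time derivatives at $t=0$ are $\eta_0^e$ and the functions \eqref{jets}, with the following properties. The traction $h_*=S(G,\nabla\eta_*)N$ is in $\B$, the triple $\mathcal N_*=\mathcal N(v_*,q_*,h_*)$ is flat in $\Y$, and $v_*-\p_t\eta_*$ is flat in $H^{s-1}(\Sigma)$. The time $T_0$ and all these norms are controlled by the size of the data and the forces, and the functions depend continuously on the data.
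\end{lemma}

\begin{proof}
Set $\eta_*=\sum R^1_j\eta_j$, $q_*=\sum R^1_jq_j$ and $\hat v=\sum R^{p_j}_jv_j$, where $p_j=1$ if $j<\sigma-\frac12$ and $p_j=2$ otherwise. In the first case $\sigma+\frac32-j\le n_j$, and in the second $n_j=r-2j$. By \eqref{R}, these functions have the stated regularity, except that $\hat v$ need not vanish on $\p\Omega$.

The trace $g$ of $\hat v$ on $\p\Omega$ lies in $L^2H^{s-1/2}\cap H^\sigma H^{3/2}\cap H^{\sigma+3/4}L^2$. It is flat by (d) in Definition \ref{compat}. In a collar of $\p\Omega$ with normal coordinate $y$, consider
$$\exp\bigl(-y(\p_t+1-\Delta_{\p\Omega})^{1/2}\bigr)g_+ .$$
This function is causal and has trace $g_+$. If $\omega$ is the symbol of the square root, then $\operatorname{Re}\omega\ge c|\omega|$, and the $H^b$ norm in the collar corresponds to the weight $|\omega|^{b-1/2}$. Hence its $\E$ norm is finite. We cut it off in $y$ and subtract it from $\hat v$. This defines $v_*$ for $t>0$, and we extend $v_*$ to $t<0$ by a reflection of high order.

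Since $\nabla v_*$ and $\p_t\nabla\eta_*$ are bounded, we can choose $T_0$ so that, for $|t|\le T_0$, the map $\eta_0+\int_0^tv_*$ is uniformly bi-Lipschitz and $(G,\nabla\eta_*)$ stays in a compact subset of $\mathcal U$. For any $\eta$ with the latter property, the trace theorem, Moser's inequality on $Q$, and Moser's inequality on $I$ at each point of $\Gamma$ give
\begin{equation}\label{hbound}
\begin{aligned}
\|S(G,\nabla\eta)N\|_{H^{s-3/2}(\Sigma)}&\le C(1+\|\eta\|_{H^s(Q)}),\\
\|S(G,\nabla\eta)N\|_{H^\mu L^2(\Gamma)}&\le C(1+\|\nabla\eta\|_{H^\mu L^2(\Gamma)}).
\end{aligned}
\end{equation}
As $\nabla\eta_*\in H^{s-1}(\Sigma)$, \eqref{emb3} shows that $h_*\in\B$. The orders of time regularity in $\Y$ are $\sigma$, $\sigma+1$ and $\sigma+\frac14$. Neither these nor $s-1$ belong to $\N+\frac12$. Conditions (b), (c) and (d) state that the corresponding traces at $t=0$ vanish, which gives flatness. Continuity holds because $\eta_*,v_*,q_*$ are bounded linear functions of $\eta_0^e$ and \eqref{jets}.
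\end{proof}

From now on, constants may depend on the size of the data and on the forces.

\section{Estimates in the two phases}\label{s9}

\subsection{The fluid under a given traction}

\begin{lemma}\label{fluid}
Let $h-h_*$ be causal, with $\|h\|_\B\le M$. If $T$ is small in terms of $M$, there is a solution of $\mathcal N(v,q,h)=0$ on $(0,T)$ such that $(v-v_*,q-q_*)$ is causal, with norm at most $R=C(1+M)$ in $\E\times\PP$. It is the only such solution. In these norms it is a Lipschitz function of $h-h_*$ and a continuous function of the data.
\end{lemma}

\begin{proof}
Write $v=v_*+w$ and $q=q_*+\pi$. As the pressure enters linearly, the equation is
$$L(w,\pi)=\mathcal G(w):=L(w,0)-\mathcal N(v_*+w,q_*,h)+\mathcal N_*-(\mathcal N_*)_+ .$$
The right-hand side is causal, and $\|\mathcal G(0)\|_\Y\le C(1+M)$.

Let $w^1,w^2$ be causal, with norms at most $R$. For small $T$, the corresponding maps $\eta^1,\eta^2$ and their convex combinations are uniformly bi-Lipschitz. The terms of $\mathcal N$ which depend on $v$ are
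$$b(F)v_t,\quad b(F)\dv(b(F)\nabla v),\quad b(F)f\circ\eta,\quad\dv(av),\quad b(F)\nabla v|_\Sigma,\quad b(F)h .$$
Thus $\mathcal G(w^1)-\mathcal G(w^2)$ is a sum of terms of two kinds. In the first kind, a factor $b(F^1)-b(F_0)$, which vanishes at $t=0$, multiplies a causal expression linear in $w^1-w^2$. Here Lemma \ref{mult}(ii) applies. In the second kind there is a factor $b(F^1)-b(F^2)$ or $\eta^1-\eta^2$; the latter comes from
$$f\circ\eta^1-f\circ\eta^2=(\eta^1-\eta^2)\cdot\int_0^1\nabla f\circ(\tau\eta^1+(1-\tau)\eta^2)\,d\tau .$$
Here parts (i) and (iii) of that lemma apply. Altogether,
$$\|\mathcal G(w^1)-\mathcal G(w^2)\|_\Y\le C(R,M)T^\delta\|w^1-w^2\|_\E .$$
By Lemma \ref{stokes}, we have a contraction for small $T$. It is Lipschitz in $h-h_*$ and continuous in $(\eta_0,v_*,q_*,h_*)$, and so is its fixed point.
\end{proof}

\subsection{The solid under a given displacement}
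Fix $\delta_0\in(0,\frac12)$ with $s-\delta_0>\frac72$. For causal $u$ on $I\times\os$, set
$$\tn u=\sum_{j\le k+1}\|\p_t^ju\|_{L^\infty H^{s-j}}+\|\nabla u\|_{H^{m'}L^2(\Gamma)},\qquad\|u\|_*=\sum_{j\le k}\|\p_t^ju\|_{L^\infty H^{s-j-\delta_0}} .$$
For $j\le k$ we have $\|\p_t^ju(t)\|_{s-j-1}\le T\tn u$. Interpolation, the Sobolev embedding and \eqref{hardy} give
\begin{equation}\label{low}
\|u\|_{W^{2,\infty}(Q)}\le C\|u\|_*,\qquad\|u\|_*+\|\nabla u\|_{H^mL^2(\Gamma)}\le CT^\delta\tn u .
\end{equation}
Let
$$\mathcal K=\{u\text{ causal}:\ \|u\|_{H^s(Q)}\le M_1,\ \tn u\le M_2\}.$$
For $\bar u\in\mathcal K$, put $\bar\eta=\eta_*+\bar u$ and $\bar Y=(G,\nabla\bar\eta)$. We always take $T$ so small, in terms of $M_2$, that the quantities bounded in \eqref{low} are at most $1$ for $\bar u$, and that $\bar Y$ stays in a fixed compact subset of $\mathcal U$. Then $A=A(\bar Y)$ is Lipschitz and strongly elliptic, with constants independent of $M_1$ and $M_2$. Consider
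\begin{equation}\label{lin}
\begin{gathered}
\eta_{tt}-A\nabla^2\eta=g:=B(\bar Y)\nabla G+f^e\ \text{ in }(0,T)\times\os,\\
\eta=\eta_0+\int_0^tv\ \text{ on }(0,T)\times\Gamma,\qquad(\eta,\eta_t)(0)=(\eta_0,u_0).
\end{gathered}
\end{equation}

\begin{lemma}\label{solid}
Let $\bar u\in\mathcal K$, and let $v\in\E$ with $v-v_*$ causal. If $T$ is small in terms of $M_1$ and $M_2$, then \eqref{lin} has a unique solution $\eta=\eta_*+u$ with $u$ causal and
\begin{equation}\label{solidest}
\tn u\le C(M_1)(1+\|v\|_\E),\qquad\|u\|_{H^s(Q)}\le C_0+T^{1/2}C(M_1)(1+\|v\|_\E).
\end{equation}
The constant $C_0$ does not depend on $M_1$ or $M_2$.
\end{lemma}

\begin{proof}
The trace of $u$ must be $\gamma_0=\int_0^t(v-\p_t\eta_*)_+$. By \eqref{emb} and Lemma \ref{lift},
\begin{equation}\label{gamma}
\|\p_t\gamma_0\|_{H^{s-1}_+(\Sigma)}+\sum_{j<k}\|\p_t^j\gamma_0\|_{C(\bar I;H^{s-j-1/2}(\Gamma))}\le C(1+\|v\|_\E).
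\end{equation}
For $j=0$ we used that $\eta_0+\int_0^tv$ and $\eta_*$ are continuous in $H^s$. In Steps 1 and 2 we suppose that the solution is smooth for $t\ge0$, with the same time derivatives as $\eta_*$ at $t=0$ up to order $k+1$.

Step 1. The function $z=\p_t^k\eta$ solves \eqref{wave} on $(0,T)$, with $(z_0,z_1)=(\eta_k,\eta_{k+1})$ and
\begin{equation}\label{K}
K=\p_t^kg+\sum_{i=1}^k\binom ki\p_t^iA\,\nabla^2\p_t^{k-i}\eta,\qquad\gamma=\p_t^k\gamma_0+(\p_t^k\eta_*-z_*)_+ .
\end{equation}
The function $\p_t^k\eta_*-z_*\in H^{3/2+\alpha}(\R^4)$ has zero Cauchy data. It is flat in that space if $\alpha>0$, and in all cases it is flat in $H^{1+\alpha}(Q)$ and in $H^{1+\alpha}(\Sigma)$. Hence $\|\gamma\|_{H^{1+\alpha}_+}\le C(1+\|v\|_\E)$.

Apart from $\p_t^kf^e\in H^\alpha(Q)$, each term of $K$ has the form $\p^i\varphi\,\p^j\psi$ with $i+j=k-1$, where $(\varphi,\psi)$ is $(A_t,\nabla^2\eta)$ or $(B(\bar Y)_t,\nabla G)$. Since $\alpha+k-1=s-2$, \eqref{moser} gives
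$$\|K\|_{H^\alpha(Q)}\le C(M_1)\bigl(1+\|u\|_{H^s(Q)}+\|u\|_*\bigr).$$
Extend $K$ and $\gamma$ past $t=T$ by reflection, and $A$ as a constant in time. Set
$$D=C(M_1)\bigl(1+\|v\|_\E+\|u\|_{H^s(Q)}+\|u\|_*\bigr).$$
Lemma \ref{hyp} with $\theta=\alpha$ gives
\begin{equation}\label{top}
\sup_t\bigl(\|z\|_{1+\alpha}+\|z_t\|_\alpha\bigr)\le D,\qquad\|\p_t^ku\|_{H^{1+\alpha}(Q)}\le C+T^{1/2}D .
\end{equation}
It also bounds $\nabla(z-\p_t^k\eta_*)$ in $H^\alpha((0,1)\times\Gamma)$. This trace vanishes at $t=0$ if $\alpha>\frac12$. Its extension by zero is therefore bounded in $L^2$ and in $H^{\alpha'}L^2(\Gamma)$ for all $0\le\alpha'<\alpha$. As $m'<k+\alpha$, we obtain $\|\nabla u\|_{H^{m'}L^2(\Gamma)}\le CD$.

Step 2. For $j=k-1,\dots,0$ in turn, we apply Lemma \ref{ell}(i), with $n=s-j$, to
\begin{equation}\label{descent}
A\nabla^2\p_t^j\eta=\p_t^{j+2}\eta-\p_t^jg-\sum_{i=1}^j\binom ji\p_t^iA\,\nabla^2\p_t^{j-i}\eta .
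\end{equation}
The norm $\|\cdot\|_*$ controls the two factors in the sum in $H^{s-1-\delta_0-i}$ and in $H^{s-2-\delta_0-j+i}$. By \eqref{prod}, the sum and $\p_t^jg$ are bounded in $H^{s-2-j}$ by $C(1+\|u\|_*)$. The boundary values are bounded by \eqref{gamma}. Starting from \eqref{top}, we conclude that $\tn u\le CD$. Since $H^s(Q)=L^2H^s\cap H^sL^2$, we also get $\|u\|_{H^s(Q)}\le C_0+CT^{1/2}D$. Inserting these two bounds and \eqref{low} in the definition of $D$, we find $D\le C(M_1)(1+\|v\|_\E)$ for small $T$. This is \eqref{solidest}.

Step 3. In the general case, mollify $G$, $f^e$ and $\eta_*$, and mollify $\bar u$ and $\gamma_0$ so as to keep them causal. This gives smooth coefficients, forces and Cauchy data, which obey the bounds used above up to a fixed factor. Let $\eta_j^n$, $j\le k+1$, be the time derivatives at $t=0$ computed from the mollified equation. By \eqref{prod} and (a) in Definition \ref{compat}, $\eta_j^n\to\eta_j$ in $H^{s-j}$. Hence $\eta_*^n=\sum R^1_j\eta_j^n$ converges to $\eta_*$.

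The boundary value $\eta^n_*+\gamma_0^n$ is compatible up to order $k+1$. We make it compatible to all orders by a series \eqref{borel} with $l=k+2$, which tends to zero in $H^s(\Sigma)$. The solutions are smooth, and Steps 1 and 2 apply to them with $\eta^n_*$ in place of $\eta_*$. A weak limit solves \eqref{lin} and satisfies \eqref{solidest}. Uniqueness follows from Lemma \ref{hyp}.
\end{proof}

\begin{remark}\label{cont}
The solution belongs to $C^j([0,T];H^{s-j})$ for $j\le s$. Indeed, $z^n_{tt}$ is bounded in $L^2H^{-1}$ in Step 3, so the limit $z=\p_t^k\eta$ solves \eqref{wave} with the data \eqref{K}. By Lemma \ref{hyp}, $(z,z_t)$ is continuous in $H^{1+\alpha}\times H^\alpha$. The derivatives entering $\|\cdot\|_*$ are continuous in those norms by interpolation. Continuity for $j<k$ follows by applying Lemma \ref{ell}(i) to the difference of \eqref{descent} at two times.
\end{remark}

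\subsection{Estimate of differences}
For two functions $\varphi^1,\varphi^2$ we write $[\varphi]=(\varphi^1-\varphi^2)_+$. For causal $u$ in the solid, let
$$\|u\|_w=T^{-1/4}\|u\|_{H^{3/2}(Q)}+\|\nabla u\|_{\B_0}.$$

\begin{lemma}\label{diff}
For $i=1,2$, let $\bar\eta^i$ and $\eta^i$ be bounded in $H^s(Q)\cap\bigcap_{j\le s}W^{j,\infty}H^{s-j}$, with $\bar Y^i$ in a compact subset of $\mathcal U$, and let $(v^i,q^i)$ be bounded in $\E\times\PP$. Suppose that they all take the initial values $(\eta_0,u_0)$. Suppose also that, on $(0,T)$, $\mathcal N(v^i,q^i,h^i)=0$ with $h^i=S(\bar Y^i)N$, and $\eta^i$ solves \eqref{lin} with $\bar\eta^i$ and $v^i$. Then, for small $T$,
$$\|[v]\|_{\E_0}+\|[q]\|_{\PP_0}\le C\|[\bar\eta]\|_w,\qquad\|[\eta]\|_w\le CT^{1/4}\|[\bar\eta]\|_w .$$
\end{lemma}

\begin{proof}
Step 1. The function $[h]$ is the product of $\nabla[\bar\eta]$ by a Lipschitz matrix, so $\|[h]\|_{\B_0}\le C\|[\bar\eta]\|_w$. The triple $L([v],[q])$ consists of a term $b(F^1)[h]$ and of the two kinds of terms described in the proof of Lemma \ref{fluid}. We now estimate them in $\Y_0$.

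The factor $b(F^1)-b(F_0)$ is $O(T^{1/2})$ in $L^\infty(0,T;W^{1,\infty})$, and its time derivative is bounded. On causal functions it is therefore a multiplier of norm $O(T^{1/2})$ in $L^2L^2$, $L^2H^1$ and $H^1L^2$, both in $\of$ and on $\Gamma$. By interpolation the same holds in $\B_0$.

Next, $[b(F)]=\Theta\int_0^t\nabla[v]$, with $\Theta$ and $\Theta_t$ bounded in $L^\infty H^2$. As $\E_0\subset L^\infty H^1$, the norm of $[b(F)]$ in $L^\infty H^1\cap H^{1/4}H^1\cap H^1L^2$ is at most $CT^{1/2}\|[v]\|_{\E_0}$, and so is that of $\int_0^t[v]$. By \eqref{emb2}, the accompanying factors are bounded as follows: $v_t$, $\nabla^2v$, $f\circ\eta$ and $\nabla f\circ\eta$ in $L^\infty H^1$; $v$ and $\nabla v$ in $L^\infty H^2$; $\nabla v|_\Sigma$ and $h$ in $H^{s-3}H^{3/2}(\Gamma)$. The last space multiplies $H^{1/4}H^{1/2}(\Gamma)\subset\B_0$ into itself.

Both kinds of terms are thus $O(T^{1/2}\|[v]\|_{\E_0})$ in $\Y_0$. Lemma \ref{stokes} gives the first inequality.

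Step 2. The function $[\eta]$ solves \eqref{wave} with $A=A(\bar Y^1)$, zero Cauchy data, $\gamma=\int_0^t[v]$, and
$$K=[A]\nabla^2\eta^2+[B]\nabla G=\Theta'\nabla[\bar\eta].$$
Here $\Theta'$ is bounded, and its first derivatives are bounded in $L^\infty H^{s-3}\subset L^\infty L^3$. It is a multiplier of $L^2(Q)$ and of $H^1(Q)$, so that
$$\|K\|_{H^{1/2}(Q)}\le C\|[\bar\eta]\|_{H^{3/2}(Q)}\le CT^{1/4}\|[\bar\eta]\|_w .$$
The norm of $\gamma$ in $H^1H^{3/2}(\Gamma)\cap H^{7/4}L^2(\Gamma)$ is at most $C\|[v]\|_{\E_0}$. By \eqref{hardy}, $\|\gamma\|_{H^{3/2}_+(\Sigma)}\le CT^{1/4}\|[\bar\eta]\|_w$. We apply Lemma \ref{hyp} with $\theta=\frac12$. Since extension by zero maps $H^{1/2}((0,1)\times\Gamma)$ into $\B_0$, the second inequality follows.
\end{proof}

\section{Existence for (\ref{sys})}\label{s10}

\noindent Step 1. Let $M_1=C_0+1$. Given $\bar u\in\mathcal K$, put $h=S(\bar Y)N$. By \eqref{hbound}, \eqref{low} and \eqref{emb3}, $\|h\|_\B\le C(M_1)$. Lemma \ref{fluid} provides $(v,q)$ with $\|v\|_\E\le C(M_1)$, and Lemma \ref{solid} then provides $u$ with $\tn u\le C(M_1)$. We take this last constant as $M_2$, and only then choose $T$.

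For small $T$, \eqref{solidest} shows that $u\in\mathcal K$, and Lemma \ref{diff} shows that $\bar u\mapsto u$ is a contraction for $\|\cdot\|_w$. The set $\mathcal K$ contains $0$ and, by weak compactness, is complete for this norm. The fixed point solves \eqref{sys}, and belongs to $Z_T$ by Remark \ref{cont}. Since $v$ is Lipschitz in space on all of $\overline\Omega$, the map $\eta(t)$ is bi-Lipschitz for small $T$. Every restriction on $T$ involves only the size of the data and the norms of the forces.

\medskip\noindent Step 2. We prove (ii). Clearly $\eta^f\in H^1H^s\subset CH^s$. The trace theorem in time gives $\p_t^jv\in CH^{r-2j}=CH^{n_j}$ for the one integer $j\in(\frac r2-1,\frac r2)$, and $(\p_t^jv,\p_t^jq)\in C(H^2\times H^1)$ for smaller $j$. For these smaller $j$, we differentiate the fluid equations $j$ times:
\begin{equation}\label{upgrade}
\mathcal L_{F(t)}(\p_t^jv,\p_t^jq)=(-F^T\p_t^{j+1}v,0,0)+\mathcal R_j .
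\end{equation}
The remainder $\mathcal R_j$ contains the derivatives of $f\circ\eta$ and of $h$, and the terms in which some time derivative falls on a coefficient.

By \eqref{emb}, $v$ and $\nabla v$ belong to $H^{s-5/4}(Q)$, and so does $f\circ\eta$. For $l\le s-2$, their $l$-th time derivatives are thus in $CH^{s-2-l}$. Moreover $\p_t^lb(F)\in CH^{s-1-l}$ and $\p_t^lh\in CH^{s-3/2-l}(\Gamma)$. It follows from \eqref{prod} that
$$\mathcal R_j\in C\bigl([0,T];H^{s-j-2}\times H^{s-j-1}\times H^{s-j-3/2}(\Gamma)\bigr).$$
Now $2<n_j\le s-j$ and $n_{j+1}\ge n_j-2$. Lemma \ref{ell}(ii), applied to \eqref{upgrade} and to its differences in time, gives $(\p_t^jv,\p_t^jq)\in C(H^{n_j}\times H^{n_j-1})$ by descending induction on $j$.

At any time, conditions (a)--(d) of Definition \ref{compat} are obtained by taking traces in the equations, which hold in the spaces used in Lemma \ref{lift}. The state is therefore compatible. The statement on continuation follows from Step 1 and from uniqueness, which we prove next.\qed

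\section{Uniqueness and continuous dependence}\label{s11}

\subsection{Uniqueness}
Consider two solutions in $Z_T$ with the same data, and extend each to negative times by reflection. Lemma \ref{diff} applies with $\bar\eta^i=\eta^i$, and shows that they coincide for a short time. That lemma uses no compatibility condition, so the argument can be repeated from any time up to which the solutions agree. Hence they agree on $[0,T]$.

\subsection{Continuous dependence}
Consider a convergent sequence of compatible data, indexed by $n$. The construction of Section \ref{s10} applies with the same $T_0$, $T$, $M_1$ and $M_2$ for all of them, and the functions of Lemma \ref{lift} converge. The sequence $u^n\in\mathcal K$ is relatively compact for $\|\cdot\|_*$, and $(v^n,q^n)$ is bounded in $\E\times\PP$. Passing to the limit in the equations, we see that every limit point is the fixed point for the limiting data. Therefore $\|u^n-u\|_*\to0$. It remains to treat the highest norms, which we do by an argument of Kato \cite{Ka}. Let $X_n=\|u^n-u\|_{H^s(Q)}$.

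Since $H^{s-1}(Q)$ is an algebra on which smooth functions are locally Lipschitz, $\|h^n-h\|_{H^{s-3/2}(\Sigma)}\le CX_n+o(1)$. Also, $h^n$ converges uniformly and is bounded in $H^{m'}L^2(\Gamma)$, so it converges in $H^mL^2(\Gamma)$. By \eqref{emb3} and Lemma \ref{fluid},
\begin{equation}\label{vn}
\|v^n-v\|_\E+\|q^n-q\|_\PP\le CX_n+o(1).
\end{equation}
Together with \eqref{moser}, this shows that the data $\mathbf d^n$ and $\mathbf d$ given by \eqref{K} differ by at most $CX_n+o(1)$ in $\mathcal D^\alpha$.

We split $z^n-z$ into two parts. The first solves \eqref{wave} with coefficients $A^n$ and data $\mathbf d^n-\mathbf d$. The second is the difference of the solutions with data $\mathbf d$ and coefficients $A^n$ and $A$; it tends to zero by the last assertion of Lemma \ref{hyp}. From \eqref{hypest}, and from Lemma \ref{ell}(i) applied to the differences of \eqref{descent}, we obtain
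\begin{align*}
\sum_{j\le s}\|\p_t^j(u^n-u)\|_{L^\infty H^{s-j}}&\le CX_n+o(1),\\
\|\p_t^k(u^n-u)\|_{H^{1+\alpha}(Q)}&\le CT^{1/2}X_n+o(1).
\end{align*}
Thus $X_n\le CT^{1/2}X_n+o(1)$, and $X_n\to0$ if $T$ was chosen small enough. With \eqref{vn}, this gives convergence in $Z_T$. Convergence in the norms of (ii) follows from the differences of \eqref{upgrade}. The proof of Theorem \ref{main} is complete.\qed

\section{Optimal regularity of the initial data}\label{s12}

\subsection{Proof of Corollary \ref{cor}}
By Remark \ref{rough}, it suffices to check \eqref{jets} on the physical domains. Their normals are of class $H^{2+\varepsilon}$, and the argument of Lemma \ref{ell} gives regularity for the Laplacian on them up to $H^{7/2+\varepsilon}$. In the solid, $\eta_2=f(0)$ and $\eta_3\in H^{1/2+\varepsilon}$.

In the fluid, $v_1=\nu\Delta u_0-\nabla q_0+f(0)$, where
$$\Delta q_0=\dv f(0)-\p_iu_0^j\p_ju_0^i\in H^{3/2+\varepsilon}.$$
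By assumption, $v_1=0$ on the wall and $v_1=f(0)$ on the interface. Hence the normal derivative of $q_0$ is in $H^{2+\varepsilon}$ on the whole boundary. It follows that $q_0\in H^{7/2+\varepsilon}$ and $v_1\in H^{5/2+\varepsilon}$.

Differentiating the momentum equation gives $v_2=\Xi-\nabla q_1$, where $\Xi\in H^{1/2+\varepsilon}$ is the sum of $\nu\Delta v_1$ and of smoother terms. The pressure $q_1$ is determined by three conditions. The constraint prescribes $\dv v_2\in H^{3/2+\varepsilon}$; the normal component of $v_2$ vanishes on the wall; and the normal traction prescribes the trace of $q_1$ on the interface, in $H^{1+\varepsilon}$. Hence $q_1\in H^{3/2+\varepsilon}$ and $v_2\in H^{1/2+\varepsilon}=H^{r-4}$. This proves \eqref{jets}. For these exponents, (a)--(d) reduce to the definitions of these functions and the stated assumptions.\qed

\subsection{Proof of Theorem \ref{sharp}}
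Decreasing $s$ slightly makes the last assertion stronger, and does not affect the compatibility of the data below, for which $\eta_j=0$ when $j\ge1$. We may thus suppose that $0<\alpha<1$. Choose an irrational $s'<s$, with the same integer part, such that $s'>\max(\frac72,s-\frac12)$ and $r'=2s'-\frac52>r$. Then choose $\beta$ with
\begin{equation}\label{beta}
r'-\tfrac12<\beta<2s-3 .
\end{equation}
Note that $\beta<r'+\frac12$.

\medskip\noindent Step 1. Construction of the data. Let $d$ be the distance to $\Gamma$, which is smooth in a collar of $\Gamma$ in $\overline{\of}$. Denote by $\mathcal C^\mu$ the set of finite sums of terms $d^{\mu'}\theta$, with $\mu'\ge\mu$ and $\theta$ smooth and supported in the collar. Then $\mathcal C^\mu\subset H^n$ for $0\le n<\mu+\frac12$. Choose a smooth vector field $\psi$ supported in the collar, with $N\times\psi\not\equiv0$ on $\Gamma$, and set
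$$u_0^f=\curl(d^{\beta+1}\psi)\in\mathcal C^\beta\subset H^{r'},\qquad u_0^e=0 .$$

Every vector field $g\in\mathcal C^\mu$, $\mu>0$, can be written as
\begin{equation}\label{split}
g=\curl\omega-\nabla p+g',\qquad\omega,p\in\mathcal C^{\mu+1},
\end{equation}
where $g'$ is smooth, supported in the collar, and vanishes to infinite order on $\Gamma$. Indeed, if $g=d^\mu\theta$, choose smooth $\omega_0,p_0$ with $(\mu+1)(\nabla d\times\omega_0-p_0\nabla d)=\theta$. Then $g-\curl(d^{\mu+1}\omega_0)+\nabla(d^{\mu+1}p_0)$ has the form $d^{\mu+1}\theta_1$. We iterate, and sum by Borel's lemma.

Let $U_0=u_0^f$. For $j<\frac{r'}2-1$, use \eqref{split} to define recursively
$$\sum_{i=0}^j\binom jiU_i\cdot\nabla U_{j-i}=\curl\omega_j-\nabla p_j+f_j,\qquad U_{j+1}=\nu\Delta U_j-\curl\omega_j .$$
The sum on the left is in $\mathcal C^{2\beta-2j-1}$. Hence $U_j$ and $p_j$ are in $\mathcal C^{\beta-2j}$, and $\dv U_j=0$. Extend the $f_j$ by zero, and let $f=\chi(t)\sum t^jf_j/j!$. This force is in $C_c^\infty$ and vanishes on $\R\times\os$.

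The polynomials $U=\sum t^jU_j/j!$ and $p=\sum t^jp_j/j!$ satisfy the Navier-Stokes equations with force $f$ in the open set $\of$, at $t=0$ and to the order required in (b). The corresponding Lagrangian derivatives are
$$v_j=(\p_t+U\cdot\nabla)^jU|_{t=0}\in\mathcal C^{\beta-2j},\qquad q_j=(\p_t+U\cdot\nabla)^jp|_{t=0}\in\mathcal C^{\beta-2j}.$$
By \eqref{beta} they lie in $H^{r'-2j}$, and they vanish near $\p\Omega$. On $\Gamma$ we have $q_j=0$, $v_j=0$ for $j<\frac{r'}2-\frac14$, and $\nabla v_j=0$ for $j<\frac{r'}2-\frac34$. With $\eta_j=0$ for $j\ge1$, the data are compatible for both pairs.

Let $(\eta,q)$ be the solution for $(s',r')$. Suppose, for a contradiction, that $(\eta^e,v^e)\in L^\infty(0,T;H^s\times H^{s-1})$.

\medskip\noindent Step 2. Regularity of the velocity on the interface. By \eqref{sol} and \eqref{prod}, $\p_t^j\eta^e\in L^\infty H^{s-j}$ for $j\le k+1$, and $\p_t^{k+2}\eta^e=\rho^{-1}\dv\p_t^kS\in L^\infty H^{\alpha-1}$. By interpolation,
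\begin{equation}\label{holder}
\p_t^j\eta^e\in C^\alpha([0,T];H^{k+1-j})\quad(j\le k+1),\qquad A_t\in C^\alpha([0,T];H^{k-1}),
\end{equation}
where $A=A(G,\nabla\eta^e)$. In particular, $\eta^e\in H^{k+1+\alpha'}(Q)$ for each $\alpha'\in(0,\alpha)$. Let $y=\p_t^{k-1}\eta^e$. The computation of \eqref{K}, with one derivative less, gives $Py\in H^{1+\alpha'}(Q)$.

Let $D_\tau\varphi=\varphi(\cdot+\tau)-\varphi$. We apply \eqref{rellich} to $D_\tau^2y$ on $(0,T/2)$. By \eqref{holder}, $\|D_\tau^2y\|_1+\|D_\tau^2y_t\|_0\le C\tau^{1+\alpha}$. Next,
$$PD^2_\tau y=D_\tau^2Py+2D_\tau A\,\nabla^2D_\tau y(\cdot+\tau)+D_\tau^2A\,\nabla^2y(\cdot+2\tau).$$
The first term is $O(\tau^{1+\alpha'})$ in $L^2$. The second is $O(\tau^{1+\alpha})$, since $A$ is Lipschitz and $y\in C^\alpha H^2$. So is the third, by \eqref{holder} and $H^{k-1}\cdot H^\alpha\subset L^2$. The tangential gradient is controlled from the fluid side: by \eqref{emb},
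$$\p^\Gamma y=\p_t^{k-2}\p^\Gamma v^f\in H^{s'+1/2-k}L^2(\Gamma)\subset H^{1+\alpha}L^2(\Gamma).$$
Thus \eqref{rellich} gives $\|D_\tau^2\p_t^{k-1}v\|_{L^2((0,T/2)\times\Gamma)}\le C\tau^{1+\alpha'}$ for all $\alpha'<\alpha$. After decreasing $T$, we have $v\in H^\mu L^2(\Gamma)$ for every $\mu<s-1$. The trace theorem also gives $h\in H^{\mu-1/2}(\Sigma)$.

By \eqref{beta}, we can fix an irrational $\mu<s-1$ with $2\mu>\beta+1$. The traces at $t=0$ of the time derivatives of $v|_\Sigma$ and $h$ vanish, since they can be computed in the solid. By \eqref{hardy},
\begin{equation}\label{bflat}
t^{-\mu}v\in L^2(\Sigma),\qquad t^{-\mu+1/2}h\in L^2(\Sigma).
\end{equation}

\medskip\noindent Step 3. A boundary layer as test function. For large $\kappa$, let
$$\phi=\kappa^{-1}\curl(e^{-\kappa d}\psi),\qquad\Phi=\zeta(t)e^{-\nu\kappa^2t}\phi,\qquad w_\kappa=e^{-\nu\kappa^2t-\kappa d},$$
where $\zeta\in C_c^\infty([0,T))$ equals $1$ near $0$. Then $\dv\Phi=0$, and
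$$\kappa|\Phi|+|\nabla\Phi|+|\Phi_t+\nu\Delta\Phi|\le C\kappa w_\kappa .$$
The fluid equations read $v_t-\dv\Pi=f\circ\eta$, with $\Pi N=h$ on $\Gamma$. Since $F=\mathrm I+O(t)$ uniformly,
$$\Pi=\TT-qa^T=\nu\Def v-q\mathrm I+O\bigl(t(|\nabla v|+|q|)\bigr).$$
We multiply by $\Phi$ and integrate by parts:
\begin{multline}\label{test}
\Bigl|\int_{\of}u_0\cdot\phi\Bigr|\le C\int_0^T\!\!\int_{\of}w_\kappa\bigl(\kappa|v|+\kappa t|\nabla v|+\kappa t|q|+|f\circ\eta|\bigr)\\
+C\int_0^T\!\!\int_\Gamma e^{-\nu\kappa^2t}\bigl(\kappa|v|+|h|\bigr).
\end{multline}
By \eqref{bflat} and the Cauchy-Schwarz inequality, the boundary integral is $O(\kappa^{-2\mu})$.

For the interior integral, recall that $v\in H^bL^2$ with $b=\frac{r'+1}2$. By \eqref{hardy},
$$v=\sum_{j<r'/2}\frac{t^j}{j!}v_j+t^b\tilde v,\qquad\tilde v\in L^2(Q),\qquad|v_j|\le Cd^{\beta-2j}.$$
Therefore
$$\iint w_\kappa|v|\le C(\kappa^{-\beta-3}+\kappa^{-2b-3/2})\le C\kappa^{-r'-5/2}.$$
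The same argument applies to $\nabla v\in H^{b-1/2}L^2$ and to $q\in H^{b-1}L^2$, and the factor $t$ gains $\kappa^{-2}$. It gives
$$\iint w_\kappa t(|\nabla v|+|q|)\le C\kappa^{-r'-5/2}.$$
Finally, $|f\circ\eta|\le C_l(d+t)^l$ for every $l$, because $f$ is smooth and vanishes on $\R\times\os$. The right-hand side of \eqref{test} is thus $O(\kappa^{-r'-3/2}+\kappa^{-2\mu})=o(\kappa^{-\beta-1})$.

On the other hand, $u_0=(\beta+1)d^\beta\nabla d\times\psi+O(d^{\beta+1})$ and $\phi=-e^{-\kappa d}(\nabla d\times\psi+O(\kappa^{-1}))$. Hence
$$\lim_{\kappa\to\infty}\kappa^{\beta+1}\int_{\of}u_0\cdot\phi=-(\beta+1)\int_0^\infty x^\beta e^{-x}\,dx\int_\Gamma|N\times\psi|^2\ne0 .$$
This contradicts \eqref{test}, and proves Theorem \ref{sharp}.\qed

\end{document}
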